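# Multiplexing Gain Region of Two-Unicast Wireless Relay Networks with Arbitrary Topology

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper considers two single-antenna source–destination pairs that share a network of full-duplex multi-antenna relays. The connectivity graph is an arbitrary directed graph, possibly with cycles, and the links undergo Rayleigh fading. We determine the multiplexing gain region of every such network, by a rule that can be evaluated on the graph in polynomial time. The maximum sum multiplexing gain is always $2$ or $2-1/k$ for a positive integer $k$, and each of these values occurs. For acyclic networks, the only possible regions are the five previously found for layered networks. Finally, the result is extended to almost all constant real channel gains.

## I. INTRODUCTION

A wireless relay network that carries one flow is well understood at high SNR. Oveis Gharan and Khandani [1] show that its multiplexing gain equals the minimum vertex cut of the connectivity graph, for every directed graph, and that amplify-and-forward relaying achieves it. They also treat the multicast and multi-access scenarios. Avestimehr *et al.* [2] approximate the capacity within a constant gap. In all of these problems, each destination wants every message in the network.

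With two unicast flows, the relays must also manage interference, and the vertex cuts no longer give the answer. Gou *et al.* [3] show that the $2\times2\times2$ network has sum multiplexing gain $2$, using aligned interference neutralization. Shomorony and Avestimehr [4] solve all *layered* single-antenna networks: the sum multiplexing gain is $1$, $3/2$ or $2$, and the region has one of five shapes. Related layered classifications appear in [5] and, for a deterministic model, in [6]. Fully connected layered networks with more flows are solved in [7].

Beyond layered networks, results are available for particular topologies, such as the $2\times2\times2$ network with additional links [8]. To our knowledge, the general problem has remained open even for acyclic graphs. The new difficulty is causality: a signal meant to cancel interference may arrive later than the interference does.

In this paper, we solve the two-unicast problem for every directed graph. The five regions of [4] turn out to be the complete list for acyclic networks. Cycles create an infinite family of new regions, with sum multiplexing gains $5/3, 7/4, 9/5,\ldots$, and nothing else. Unlike [1], and like [3], [4], we assume that the nodes know the channel gains. The terminals have one antenna each. With multi-antenna terminals, the model would contain wired two-unicast network coding, which is as hard as general network coding [9].

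The proof uses several earlier ideas. Signalling over monomials of the channel gains comes from [10], [11], and its use by relays from [3], [7]. Transfer functions are shown to be nonzero by evaluating them on chosen paths, as in [1], [12]. The converse builds on the slot-by-slot reconstruction of [13] and on the critical nodes of [4], [6]. The main new step is to obtain causal relay filters from curves through the origin of the variety on which the interference vanishes, and to identify the components of this variety on which the approach fails.

Section II gives the model and the results. Section III proves the main theorem, and Section IV concludes the paper.

*A. Notations*

Throughout, $\{i,j\}=\{1,2\}$. A walk may repeat nodes, while a path may not. A node $a$ *reaches* $b$ if there is a path from $a$ to $b$. A set $Z$ *separates* $A$ from $B$ if every path from $A$ to $B$ meets $Z$, endpoints included. A *cross* walk goes from $s_i$ to $t_j$. The graph $G-c$ is $G$ with node $c$ deleted.

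## II. SYSTEM MODEL AND THE MAIN RESULT

The network is a finite directed graph $G=(V,E)$ without self-loops. The sources $s_1,s_2$ have no incoming edges, the destinations $t_1,t_2$ have no outgoing edges, and $s_i$ reaches $t_i$. All other nodes are relays. In slot $t$, node $v$ receives

$$Y_v(t)=\sum_{(u,v)\in E}h_{uv}(t)X_u(t)+N_v(t). \qquad (1)$$

The gains and the noises have i.i.d. $\mathcal{CN}(0,1)$ entries, and every node knows the current gains. Each node has average power $P$. A relay's transmission depends only on signals received in earlier slots.

Source $s_i$ sends an independent message $W_i$ to $t_i$. The *multiplexing gain region* is the closure of the set of pairs $(r_1,r_2)$ for which the rates $r_i\log P-o(\log P)$ are achievable.

Before applying the following definitions, replace every relay that has two or more antennas by two single-antenna twins, each with all the neighbours of the original relay.

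**Definition 1** *A bottleneck is a pair of nodes $(u,v)$, with $u=v$ or $(u,v)\in E$, such that for some $i$, $u$ separates $s_i$ from both destinations and $v$ separates both sources from $t_j$.*

Suppose $s_i$ reaches $t_j$. The nodes that separate $s_i$ from $t_j$ appear in the same order on every such path. Let $x$ be the last of them that separates $s_i$ from $t_i$, and let $y$ be the first that separates $s_j$ from $t_j$. There is no bottleneck for this $i$ exactly when $x$ strictly precedes $y$ and $(x,y)\notin E$.

**Definition 2** *In a graph with no bottleneck, chain $i$ is the sequence $x=c_0,c_1,\ldots,c_d,c_{d+1}=y$ of separating nodes from $x$ to $y$. It is absent if $s_i$ does not reach $t_j$. A consecutive pair $(p,q)$ is a segment. The segment is open if $s_j$ reaches $q$ avoiding $p$, and $p$ reaches $t_i$ avoiding $q$. It is free if it is open and $(p,q)\notin E$.*

If $d=0$, the only segment is free. For $1\le k\le d$, each source still reaches its own destination in $G-c_k$.

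**Definition 3** *A chain is blocked if it has no free segment and $G-c_k$ has a bottleneck for every $1\le k\le d$. Its order $\ell$ is one plus the number of open segments $(c_k,c_{k+1})$ with $1\le k<d$.*

**Theorem 1** *The multiplexing gain region is the set of $(r_1,r_2)\in[0,1]^2$ that satisfy the following condition.*

*(a) If $G$ has a bottleneck, $r_1+r_2\le1$.*

*(b) If $G$ has no bottleneck and chain $i$ is blocked, with order $\ell$,*

$$\begin{cases} r_i+2r_j\le 2 & \text{if } s_j \text{ does not reach } c_d,\\ 2r_i+r_j\le 2 & \text{if } c_1 \text{ does not reach } t_i,\\ r_1+r_2\le 2-\frac{1}{\ell+1} & \text{otherwise.}\end{cases} \qquad (2)$$

*(c) In all other cases there is no further condition.*

*Remark 1*- The definitions involve only polynomially many reachability tests, so the region is computable in polynomial time. The converse remains valid if all gains are known in advance.

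**Theorem 2** *(Possible Regions) For an acyclic network, the region is the unit square or its intersection with one of*

$$r_1+r_2\le1,\qquad r_1+2r_2\le2,\qquad 2r_1+r_2\le2,\qquad r_1+r_2\le 3/2.$$

*For every $\ell\ge1$, some network with $\ell+1$ single-antenna relays has sum multiplexing gain $2-1/(\ell+1)$.*

*Proof:* By Lemma 4 below, a blocked chain with $\ell\ge2$ has a path from some $c_{k+1}$ back to $c_k$, so the graph has a cycle. This proves the first claim.

For the second, take the relays $v,c_1,\ldots,c_\ell$ and the edges

$$s_1\to v,\quad s_2\to v,\quad v\to t_1,\quad s_2\to t_2,\quad v\to c_1\to t_1,\quad s_2\to c_\ell\to t_2,\quad c_k\leftrightarrows c_{k+1}.$$

There is no bottleneck. Chain 1 is $v,c_1,\ldots,c_\ell,t_2$, and all of its segments are edges. The pair $(s_2,v)$ is a bottleneck of each $G-c_k$, and each $(c_k,c_{k+1})$ with $1\le k<\ell$ is open. Hence the last line of (2) applies. ∎

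**Theorem 3** *(Constant Channels) Theorem 1 holds for almost every choice of constant real gains, with $\frac12\log P$ in place of $\log P$.*

*Proof:* The converse in Section III-D applies to any nonzero constant gains. Achievability uses the fading only in Lemma 1.

Let $M=(n+1)^{|E|}$ be the number of monomials $h^\alpha$ in that lemma. By [14], for almost every $h$ and every $\epsilon>0$, there is $c>0$ such that $|\sum_\alpha a_\alpha h^\alpha|\ge cQ^{-(M-1)-\epsilon}$ for all nonzero integer vectors with $|a_\alpha|\le Q$.

As in [11], use integer data of size $Q=P^{1/(2M+4\epsilon)}$, and send each polynomial in one slot, scaled by a constant times $\sqrt P/Q$. Distinct received polynomials are at distance $\Omega(Q^{\epsilon})$, so their coefficients are recovered with vanishing error probability. Letting $\epsilon\to0$ gives the conclusion of Lemma 1. ∎

## III. PROOF OF THEOREM 1

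We first reduce achievability to linear algebra and prove part (c). Next, we describe blocked chains and achieve the corner points of (2). The upper bounds come last.

A multi-antenna relay can act as its two twins, so we take all nodes to have one antenna for achievability. The points $(1,0)$ and $(0,1)$ are achieved by silencing one source [1]. By time-sharing, only the remaining corner points need to be considered.

*A. The Formal Network*

Let $h=(h_e)_{e\in E}$ be indeterminates, and let $\mathcal A_n=\mathbb Q[h]/(h_e^n-1:e\in E)$. In each round of the *formal network*, every node sends a $k$-tuple of elements of $\mathcal A_n$. Edge $e$ multiplies by $h_e$, and there is no noise.

A linear scheme uses finitely many rounds and $\mathbb Q$-linear maps. Relays use only earlier rounds, and destinations recover their data exactly. Rates are normalized by $k\dim\mathcal A_n$ per round.

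**Lemma 1** *The rate pair of a linear scheme, multiplied by $(n/(n+1))^{|E|}$, lies in the multiplexing gain region.*

*Proof:* Take Gaussian integer data of size $P^{(1-\epsilon)/2}$, multiplied by a constant that clears all denominators in the scheme. Represent each transmitted element by a polynomial of degree less than $n$ in each variable. For $(n+1)^{|E|}$ slots, the node sends the value of this polynomial at the current gains, multiplied by $cP^{\epsilon/2}$. Coefficients are clipped to their nominal range, so a small constant $c$ meets the power constraint.

Each receiver observes noisy evaluations of a polynomial of degree at most $n$ in each variable. The evaluation matrix is almost surely invertible. Inverting and rounding therefore recovers the coefficients with probability tending to one as $P\to\infty$. The receiver then reduces modulo $h_e^n-1$.

Thus the whole scheme is reproduced with probability tending to one. Fano's inequality and an outer code give $(1-\epsilon-o(1))\log P$ bits per data symbol. ∎

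Let $z$ denote a delay of one round. A matrix power series in $z$ over $\mathbb Q(h)$ acts on $m$ rounds as follows: evaluate it at the points whose coordinates are $n$th roots of unity, and use zero wherever a denominator vanishes. This operator is rational, and the exceptional points form a fraction $O(1/n)$.

Call a family of operators *negligible* if its normalized rank tends to zero as $n\to\infty$ and then $m\to\infty$. Negligible errors cost no rate, since the sources can restrict their data to the kernels of the errors. Let $\mathcal M$ be the ring of families modulo negligible ones.

Any finite extension $L$ of $\mathbb Q(h)$ is a field of $k\times k$ matrices over $\mathbb Q(h)$. Hence $L((z))$ embeds in $\mathcal M$, and relays may use any filters in $zL[[z]]$. We write $T_{ji}$ for the resulting transfer function from $s_i$ to $t_j$.

Two further operations will be useful.

- *Twisting.* Let $E'\subseteq E$ and $k\mid n$. Relabel the monomial $h^\alpha$ in coordinate $\mu$ as belonging to coordinate $\mu-\sum_{e\in E'}\alpha_e \bmod k$. Then each edge of $E'$ also shifts the coordinates cyclically down by one.
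- *Reciprocity.* Transposing a linear scheme and reversing time gives a scheme with the same rates for the reversed graph.

The *cross ratio* of a $2\times2$ matrix $\mathbf B$ with nonzero entries is $B_{11}B_{22}/(B_{12}B_{21})$. The next lemma extends the neutralization schemes of [3], [8].

**Lemma 2** *Suppose filters in $zL[[z]]$ give $T_{12}=T_{21}=0$. For two relays $a,b$, let $\mathbf U$ be the transfer matrix from the sources to their inputs, and $\mathbf D$ the transfer matrix from their outputs to the destinations. If all entries are nonzero and both cross ratios are transcendental over $\mathbb Q$, then $(1,1)$ is achievable.*

*Proof:* We first show that a transcendental $\rho\in L((z))$ is conjugate in $\mathcal M$ to the shift matrix $\mathbf S$, defined by $\mathbf Se_\mu=e_{\mu+1}$.

Write $\rho=A/B$ with $A,B\in L[[z]]$. For every $\lambda\in\mathbb C$, the $k\times k$ determinant $\det(A-\lambda B)$ is a nonzero series, since otherwise $\rho$ would be algebraic over $\mathbb Q$. Its coefficients are polynomials in $\lambda$. Hence there is $N$ such that, for each $\lambda$, one of the first $N$ coefficients is a nonzero function of $h$ of bounded degree.

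At all but a fraction $O(1/n)$ of the evaluation points, $A-\lambda B$ therefore has a kernel of dimension less than $N$. So the eigenspaces of $\rho$ have uniformly negligible dimension, and its rational canonical form has a negligible number of companion blocks. Changing one column per block turns this form into $\mathbf S$.

The equation $\mathbf{SX}-\mathbf{XS}=\mathbf R$ can be solved column by column, with an error only in the last column. Consequently, for transcendental $\alpha,\beta$, the map $\mathbf X\mapsto\alpha\mathbf X-\mathbf X\beta$ is onto $\mathcal M$, and its kernel contains an invertible element.

Now divide time into blocks of $m$ rounds, restart all filters in each block, and let $\omega$ denote a delay of one block. Relays $a,b$ add to their outputs the result of applying $\boldsymbol\Delta=\sum_{l\ge1}\omega^l\,\mathrm{diag}(\Delta_{a,l},\Delta_{b,l})$ to their inputs. With $\boldsymbol\Lambda$ the transfer matrix from their outputs to their inputs, the end-to-end matrix becomes

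$$\mathbf T+\mathbf D\boldsymbol\Delta(\mathbf I-\boldsymbol\Lambda\boldsymbol\Delta)^{-1}\mathbf U. \qquad (3)$$

Its off-diagonal entries vanish at order $\omega^l$ if

$$D_{ja}\Delta_{a,l}U_{ai}+D_{jb}\Delta_{b,l}U_{bi}=R_{i,l},\qquad i=1,2,$$

where $R_{i,l}$ depends only on lower orders and $R_{i,1}=0$. Eliminate $\Delta_{b,l}$ and put $\mathbf X=D_{2a}\Delta_{a,l}U_{a1}$. What remains is an equation $\alpha\mathbf X-\mathbf X\beta=\mathbf R$, where $\alpha,\beta$ are the two cross ratios. Hence all orders can be solved, with $\Delta_{a,1}$ and $\Delta_{b,1}$ invertible.

The cross ratios differ from $1$, so $\mathbf D$ and $\mathbf U$ are invertible. The coefficient of $\omega$ in (3) is then diagonal and invertible. Each diagonal entry of (3) therefore has an invertible lowest coefficient, of order $0$ or $1$. Using many blocks gives $(1,1)$. ∎

*B. Networks without a Blocked Chain*

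Give each relay $v$ an indeterminate gain $g_v$. The weight of a walk is the product of the $h_e$ on its edges and the $g_v$ at its interior visits. Let $\tau(o,o')$ be the total weight of the walks from $o$ to $o'$. It is a rational function, regular at $g=0$, and $T_{ji}=\tau(s_i,t_j)$.

An *inner walk* of a segment $(p,q)$ of chain $i$ goes from $p$ to $q$ with no interior visit to either. Nodes in the interior of such walks are *interior nodes*. An interior node does not separate $p$ from $q$, is reached from $s_i$ only through $p$, and reaches $t_j$ only through $q$.

Let $f$ be the total weight of the inner walks. Both $\tau(p,q)$ and $T_{ji}$ are multiples of $f$ by functions regular at $g=0$. If the segment is free, $f$ vanishes at $g=0$.

**Lemma 3** *If $G$ has no bottleneck and no blocked chain, then $(1,1)$ is achievable.*

*Proof:* If a chain has no free segment, switch off a node $c_k$ for which $G-c_k$ has no bottleneck. That chain is now absent. If the other chain of the new graph has $d\ge1$, switch off its node $c_1$ as well. When no cross path remains, the filters $g_v=z$ suffice.

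We may therefore assume that each chain $i$ that is present has a free segment $(p_i,q_i)$, with function $f_i$.

*Step 1: causal solutions.* Over the algebraic closure of $\mathbb Q(h)$, let $\mathcal Y$ be an irreducible component through $g=0$ of the variety defined by the one or two equations $f_i=0$. Any finite set of points of $\mathcal Y$ lies on an irreducible curve in $\mathcal Y$ through $0$. Parametrizing a branch at $0$ gives strictly causal filters $g_v\in zL[[z]]$ with $T_{12}=T_{21}=0$.

We can choose the curve so that finitely many given functions that are nonzero, or nonconstant, on $\mathcal Y$ remain so. Hence we are done if $T_{11}T_{22}\neq0$, or if the hypotheses of Lemma 2 hold, at the generic point of $\mathcal Y$. From now on, everything is evaluated at that point. The transcendence degree of $(h,g)$ over $\mathbb Q$ falls short of the number of variables by at most the number of equations.

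*Step 2: gates.* Send a unit signal from some origin. Call a node *dead* if one of its parents has nonzero output but its own output is zero. For a destination, use its input in place of its output.

Deleting the dead nodes does not change the signal. Each dead node $a$ therefore imposes one relation on its own variables, over the variables of the nodes that are not dead. The relation is $g_a=0$ or $\mathbf w_a\cdot\boldsymbol\xi=0$, where $\mathbf w_a$ lists the incoming gains and $\boldsymbol\xi\ne0$ lists the parents' outputs.

Below we find a set $Z$ of such nodes, one for each equation. By the count in Step 1, the point is then generic subject to their relations. Attach a *gate* to each $a\in Z$ as follows.

- If $g_a=0$, put $m_a=a$. A walk *traverses* this gate if it has an interior visit to $a$.
- Otherwise, let $m_a$ be the last node before $a$ common to all paths from the origin to $a$ whose interior avoids $Z$. A walk *traverses* this gate if it contains a walk from $m_a$ to $a$ whose interior avoids $Z$.

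In the second case, let $\boldsymbol\xi_o$ be the parents' output vector produced by a unit signal from $o$, with no forwarding by $Z$. The relation at $a$ is then $\mathbf w_a\cdot\boldsymbol\xi_{m_a}=0$. It also holds at $g=0$, so $(m_a,a)\notin E$.

Call a walk *clear* if it traverses no gate. We claim that

$$\text{a clear walk from } o \text{ to } o'\ne o \text{ implies } \tau(o,o')\neq0. \qquad (4)$$

Cut the walk at its visits to $Z$, discarding closed parts. For each piece, from $o_1$ to $o_2$, consider the total weight of the walks from $o_1$ to $o_2$ whose interior avoids $Z$. By genericity, this can vanish only if $o_2=a\in Z$, $m_a\ne a$, and $\boldsymbol\xi_{o_1}$ is parallel to $\boldsymbol\xi_{m_a}$.

In that situation the piece avoids $m_a$. Menger's theorem then gives paths from $o_1$ and $m_a$ that meet only at $a$, and evaluating on these paths shows that the two vectors are independent. So $o$ is joined to $o'$ by a product of nonzero piece weights. A shortest such product is the only contribution to its monomial in the free variables $g_a$, $a\in Z$. This proves (4).

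*Step 3: one chain.* Suppose only chain 1 is present. Send a signal from $p_1$ along the inner walks, treating $q_1$ as a destination. The dead nodes separate $p_1$ from $q_1$, and there is at most one. So $Z=\{q_1\}$ and $m_{q_1}=p_1$. Since the segment is open, there are clear walks from $s_1$ to $t_1$ and from $s_2$ to $t_2$. By (4), we are done.

*Step 4: two chains.* By symmetry, we may assume $T_{11}=0$. The dead nodes for the signal of $s_1$ then separate $s_1$ from both destinations. If there are two, they form $Z$.

If there is only one, say $b$, then $b$ equals or precedes $p_1$, because $s_1$ reaches $t_1$ avoiding $q_1$. Its relation involves no variable of $q_1$ or of an interior node of $(p_1,q_1)$. The argument of Step 3 then supplies a second gate, at $q_1$.

In both cases we have $Z=\{a,b\}$. By (4), no cross walk is clear, and neither is any walk from $s_1$ to $t_1$ or from $p_i$ to $q_i$.

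Call a segment *balanced* if, for each gate, it has an inner walk that traverses only that gate. Otherwise all its inner walks traverse one gate, say $a$. Since no interior node is separating, the segment then equals $(m_a,a)$, and $b$ is not one of its interior nodes. We show that both segments are balanced.

Suppose neither is. Open segments of different chains are distinct, so we may write $(p_1,q_1)=(m_a,a)$ and $(p_2,q_2)=(m_b,b)$.

- A path from $s_1$ to $t_1$ avoiding $q_1$ must traverse gate $b$. So $s_1$ reaches $p_2$, and $q_2$ reaches $t_1$, both avoiding $q_1$.
- A path from $p_2$ to $t_2$ avoiding $q_2$ must therefore contain $q_1$, since $q_1$ separates $s_1$ from $t_2$.
- A path from $s_1$ to $q_2$ avoiding $p_2$, continued to $t_1$ avoiding $q_1$, must traverse gate $a$. So $q_1$ reaches $q_2$ avoiding $p_2$.

Thus $q_1$ is an interior node of $(p_2,q_2)$, a contradiction.

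Suppose next that $(p_1,q_1)=(m_a,a)$ is not balanced and $(p_2,q_2)$ is. An inner walk of $(p_2,q_2)$ that traverses only gate $a$ has a clear initial part from $p_2$ to $p_1$ and a clear final part from $q_1$ to $q_2$.

- Follow a path from $s_2$ to $q_1$ avoiding $p_1$ by the final part. This walk contains $p_2$, and so traverses a gate. It can only traverse gate $b$, before $q_1$. So $b$ reaches $q_1$ avoiding $p_1$.
- Follow the initial part by a path from $p_1$ to $t_1$ avoiding $q_1$. This walk contains $q_2$, and so traverses gate $b$ after $p_1$. So $p_1$ reaches $b$ avoiding $q_1$.

Thus $b$ is an interior node of $(p_1,q_1)$, again a contradiction. This argument did not use $T_{11}=0$, so it also applies with the chains exchanged.

*Step 5: applying Lemma 2.* Extending the inner walks gives, for each $i$ and each gate, a cross walk from $s_i$ that traverses only that gate. Its part after the last traversal is clear. Hence $\tau(a,t_j)$ and $\tau(b,t_j)$ are nonzero for both $j$.

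Since no cross walk is clear, the first visit to $Z$ of any walk from a source must be a traversal. So both source signals vanish at the outputs of $a$ and $b$. Moreover, both sources reach $m_a$ and $m_b$ by paths whose interior avoids $Z$.

Suppose one node $w$ separates both sources from $\{m_a,m_b\}$. Then $w$ lies on every cross path, and it equals or precedes each $p_i$. By openness, each source still reaches its destination in $G-w$, so switching off $w$ gives $(1,1)$. The same holds if $w$ separates $\{a,b\}$ from both destinations, since $w$ then equals or follows each $q_i$.

Otherwise, there are two disjoint paths from the sources to $\{m_a,m_b\}$, and two from $\{a,b\}$ to the destinations. We evaluate the corresponding transfer matrices on these paths. This is allowed for the first matrix because its variables are generic. It is allowed for the second because $\mathbf w_a=\mathbf w_b=0$ is consistent with both relations. In each matrix, exactly one of the two products in the cross ratio survives. So neither cross ratio is an algebraic constant.

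It remains to choose the two relays. If $m_a=a$, take $\hat a=a$. Otherwise, take a parent $\hat a\notin Z$ of $a$ that is reached from $m_a$ avoiding $Z$. Then $\hat a\neq m_a$. The sources' signals arrive at $\hat a$ only through $m_a$, so its row of $\mathbf U$ is a nonzero multiple of the row of $m_a$.

The node $\hat a$ reaches no destination avoiding $Z$, as that would give a clear cross walk. Suppose it reached $b$ avoiding $a$ and $m_b$. Then every path from a source to $\hat a$ avoiding $Z$ would contain both $m_a$ and $m_b$. If $m_a$ reaches $\hat a$ avoiding $Z$ and $m_b$, then $m_b$ separates both sources from $\{m_a,m_b\}$. If not, $m_a$ does. Both cases were dealt with above.

A signal from $\hat a$ therefore leaves only through $a$, and its column of $\mathbf D$ is a nonzero multiple of the column of $a$. Choose $\hat b$ in the same way. Scaling rows and columns preserves cross ratios, so Lemma 2 applies to $\hat a,\hat b$. ∎

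*C. Networks with a Blocked Chain*

Assume that $G$ has no bottleneck and chain 1 is blocked, so $d\ge1$. Fix a path $P_1$ from $s_1$ to $t_1$ avoiding $c_1$, and a path $P_2$ from $s_2$ to $t_2$ avoiding $c_d$. These paths are disjoint, and both avoid all of $c_1,\ldots,c_d$.

In $G-c_k$, the source $s_1$ does not reach $t_2$. So a bottleneck of $G-c_k$ must be an edge $(u_k,v_k)$ from $P_2$ to $P_1$, where $u_k$ separates $s_2$ from both destinations and $v_k$ separates both sources from $t_1$.

The path that follows $P_2$ to $u_l$ and then $P_1$ from $v_l$ must contain $u_k$ and $v_k$. Exchanging $k$ and $l$ shows that all these bottlenecks are the same edge $(u,v)$.

As $(u,v)$ is not a bottleneck of $G$, there is a *bypass* of one of two types:

- *Type I:* a path from a source to $t_1$ that avoids $v$.
- *Type II:* a path from $s_2$ to a destination that avoids $u$.

Every bypass contains all of $c_1,\ldots,c_d$. Reversing the graph and exchanging the two flows preserves the setting. It exchanges $u$ with $v$, $c_1$ with $c_d$, and the two types.

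**Lemma 4** *Let $Q$ be a bypass. The sequence $c_1,\ldots,c_d$ splits into $\ell$ intervals, called runs, with first nodes $a_1,\ldots,a_\ell$ and last nodes $b_1,\ldots,b_\ell$. The path $Q$ visits the runs in decreasing order, and the nodes of each run in increasing order. Each $(b_\nu,a_{\nu+1})$ is an edge. If $\ell\ge2$, then $Q$ goes from $s_2$ to $t_1$. If $Q$ has type I, then $a_\nu$ separates both sources from $b_\nu$. If it has type II, then $b_\nu$ separates $a_\nu$ from both destinations.*

*Proof:* Split the sequence wherever $Q$ visits $c_{k+1}$ before $c_k$. A path from $c_k$ to $c_l$ with $l>k$ visits the intermediate chain nodes in order, which gives the stated order of visits.

At a split, $Q$ reaches $c_{k+1}$ avoiding $c_k$, so it starts at $s_2$. It continues from $c_k$ avoiding $c_{k+1}$, so it ends at $t_1$. The segment is therefore open, and it is an edge because it is not free.

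Suppose there is no split at $k$ and $Q$ has type I. A path from a source to $c_{k+1}$ avoiding $c_k$ would avoid $v$, since $s_1$ reaches $v$ along $P_1$. Continuing along $Q$ would then give a bypass without $c_k$. Hence $c_k$ separates both sources from $c_{k+1}$, and the segment is not open. Type II follows by reversal. So the splits are exactly the open segments counted in Definition 3. ∎

By reciprocity, it suffices to treat a bypass of type I. We must achieve $(1,\frac{\ell}{\ell+1})$, and also $(\frac{\ell}{\ell+1},1)$ when $s_2$ reaches $c_d$. Below, a relay with no stated operation uses the filter $z$.

*Case 1: some type I bypass starts at $s_1$.* Then $\ell=1$. Put $c=c_d$, use two coordinates $\mu\in\{0,1\}$, and twist the edge $(u,v)$. Relays $v$ and $c$ subtract the echoes of their own outputs. With $W_i^\mu$ denoting the data streams, we have

$$\begin{aligned} Y_c^\mu&=A'W_1^\mu+CW_2^\mu+C'X_v^\mu,\\ Y_v^\mu&=AW_1^\mu+BW_2^\mu+B'W_2^{1-\mu}+(\text{terms in }X_c),\\ Y_{t_1}^\mu&=DX_v^\mu+D'X_c^\mu,\qquad Y_{t_2}^\mu=FW_2^\mu+F'X_c^\mu. \end{aligned} \qquad (5)$$

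The paths $P_1,P_2$ and the bypass show that $A,A',B',D,D',F$ are nonzero. Also $B'^2\neq B^2$, since only $B'$ involves $h_{uv}$. Relay $v$ computes

$$\Psi=B'Y_v^0-BY_v^1=A(B'W_1^0-BW_1^1)+(B'^2-B^2)W_2^1+(\text{terms in }X_c).$$

Let $X_v=(z\Psi,0)$ and $X_c=(0,zY_c^1)$.

- With $W_2^1=0$, destination $t_1$ obtains $W_1^1$ from $X_c$ and then $W_1^0$ from $\Psi$, while $t_2$ obtains $W_2^0$. This gives $(1,\frac12)$.
- With $W_1^1=0$ and $C\ne0$, destination $t_1$ obtains $W_2^1$ and then $W_1^0$. Destination $t_2$ obtains both of its streams, as $F+zF'C\neq0$. This gives $(\frac12,1)$.

If $C=0$ but $s_2$ reaches $c$, then $C'\neq0$. Take $W_1^1=0$ and $X_v=(0,z\Psi)$. Relay $c$ learns $W_1^0$ and $\Psi$, hence $W_2^1$. It sends $X_c=(z^NW_2^1,0)$, which is strictly causal for large $N$. By (5), this again gives $(\frac12,1)$.

*Case 2: $v$ separates $s_1$ from $t_1$.* The bypass $Q$ starts at $s_2$. Since $c_1$ reaches $t_1$ avoiding $v$, the node $v$ also separates $s_1$ from $c_1$, and hence from $t_2$.

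Let $V_\nu$ be the set of nodes that $a_\nu$ separates from $s_1$. These sets decrease with $\nu$, contain $t_2$, and exclude $v$. Every edge entering $V_\nu$ ends at $a_\nu$.

Use the coordinates $1,\ldots,\ell+1$, and let relay $a_\nu$ erase coordinate $\nu$. For each $\nu\ge2$, twist the first edge on which $Q$ leaves $V_\nu$ between $a_\nu$ and $a_{\nu-1}$. Give $a_1$ a large delay $z^N$.

With $v$ silent, let $\mathbf T^0_{ji}$ be the transfer matrix from $s_i$ to $t_j$, and define $\mathbf T^0_{ii}$ likewise. Let $\mathbf U_i$ be the matrix from $s_i$ to the input of $v$, and $\mathbf D_i$ the matrix from the output of $v$ to $t_i$. Then $\mathbf T^0_{11}=\mathbf T^0_{21}=0$. Three further facts hold.

- *The matrix $\mathbf D_2$ is zero outside its last row.* By induction on time, a signal from $v$ has zero coordinates $1,\ldots,\nu$ at all outputs in $V_\nu$. Indeed, it enters $V_\nu$ only at $a_\nu$, and the twisted edge leaving $V_\nu$ keeps coordinates $1,\ldots,\nu-1$ zero.
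- *The matrix $\mathbf T^0_{12}$ is $O(z^N)$ and has rank $\ell$.* All of its walks pass through $a_1$, so the rank is at most $\ell$. Along $Q$, each twist moves the erased coordinate onto the one erased next, so the rank is at least $\ell$.
- *For large $N$, the matrices $\mathbf U_1,\mathbf U_2,\mathbf D_1,\mathbf T^0_{22}$ are invertible, and their inverses have pole orders bounded in $N$.* Evaluating on $P_1$, $P_2$ and $(u,v)$ shows that they are invertible even with $a_1$ off.

Relay $v$ subtracts its echo and applies

$$\mathbf G=\mathbf D_1^{-1}\left(z^N\boldsymbol\alpha\boldsymbol\beta^T-\mathbf T^0_{12}\right)\mathbf U_2^{-1}, \qquad (6)$$

where $N$ is large and $\boldsymbol\alpha,\boldsymbol\beta$ are then chosen as generic rational vectors. This filter is strictly causal and invertible. It gives

$$\mathbf T_{12}=z^N\boldsymbol\alpha\boldsymbol\beta^T,\quad \mathbf T_{11}=\mathbf D_1\mathbf G\mathbf U_1,\quad \mathbf T_{21}=\mathbf D_2\mathbf G\mathbf U_1,\quad \mathbf T_{22}=\mathbf T^0_{22}+\mathbf D_2\mathbf G\mathbf U_2,$$

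with $\mathbf T_{11}$ and $\mathbf T_{22}$ invertible.

For $(1,\frac{\ell}{\ell+1})$, source $s_2$ transmits in $\ker\boldsymbol\beta^T$, and $t_2$ decodes from its first $\ell$ coordinates. For $(\frac{\ell}{\ell+1},1)$, fix an $\ell$-dimensional subspace $\mathcal K\subseteq\ker\mathbf D_2$, and let $s_1$ transmit in $(\mathbf G\mathbf U_1)^{-1}\mathcal K$. Then $t_2$ sees no interference, and $t_1$ can project out $\boldsymbol\alpha\notin\mathbf D_1\mathcal K$. This completes the proof of achievability.

*D. The Upper Bounds*

A twin never separates a source from a destination in $G$ or in $G-c_k$, because a path can use the other twin. Every node named in the bounds below therefore has one antenna, and the argument applies to the original network.

We first make the network deterministic, using dithered quantization with an exactly Gaussian error [15]. A real Gaussian variable is uniform on $[-\Theta,\Theta]$ given a suitable scaled $\chi_3$ variable $\Theta$, and $\mathbb E|\log\Theta|<\infty$. If $\delta$ is uniform on $[-\Theta,\Theta]$, then

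$$2\Theta\,\mathrm{round}\left(\frac{s+\delta}{2\Theta}\right)-\delta$$

has the law of $s$ plus the noise. Realize all noises in this way. Condition on all $\Theta$ and $\delta$, all gains, and any randomness used by the nodes. Every signal is then a function of $(W_1,W_2)$.

Let $\bar X_v$ be $X_v$ rounded to Gaussian integers. Given the rounded outputs of its parents, $Y_v(t)$ lies in a finite list. Given $Y_v(t)$ and all but one of these outputs, so does the remaining one, if that parent has one antenna. The logarithms of the list sizes have expectations bounded independently of $P$.

Let $J$ record all the list indices. For block length $n$, we have $H(J)=O(n)$. Conditioning also on $J$ therefore changes each block entropy below by $O(n)$. Induction on time gives two facts.

- **(F1)** If $Z$ separates both sources from $w\notin Z$, then $\bar X_Z$ up to time $t$ determines $Y_w$ up to time $t$.
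- **(F2)** If $(p,w)\in E$ and $Z\cup\{p\}$ separates both sources from $w\notin Z$, then $(Y_w,\bar X_Z)$ up to time $t$ determines $\bar X_p$ up to time $t$.

For (F2), strict causality means that the past of $\bar X_{Z\cup\{p\}}$ determines the current outputs of the other parents of $w$ outside $Z$. Then $Y_w(t)$ and $\bar X_Z(t)$ reveal $\bar X_p(t)$.

From now on, entropies are divided by $n\log P$. We omit terms that vanish as $n\to\infty$ and then $P\to\infty$, including Fano terms. Each $Y_w$ and $\bar X_w$ has entropy at most $1$, so $r_i\le1$. For chain 1, (F1) gives

$$H(\bar X_x|W_2)\ge r_1,\qquad H(Y_y|W_2)\le1-r_2. \qquad (7)$$

If a segment $(p,q)$ is an edge, then (F2) with $Z=\{s_2\}$ gives

$$H(Y_q|W_2)\ge H(\bar X_p|W_2),\qquad\text{so}\qquad I(\bar X_q;W_2)\le1-H(\bar X_p|W_2). \qquad (8)$$

Suppose there is a bottleneck, say for $i=1$. Then either $(x,y)$ is an edge, or $x$ itself separates both sources from $t_2$ and can replace $y$ in (7). In both cases, $r_1\le1-r_2$. This proves part (a).

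Now let chain 1 be blocked, and put $\rho=r_1+r_2-1$. The segment $(x,c_1)$ is not free, and $x$ reaches $t_1$ along $P_1$. So either this segment is an edge, or $x$ separates both sources from $c_1$. By (7), together with (8) or (F1),

$$I(\bar X_{c_1};W_2)\le1-r_1. \qquad (9)$$

Suppose first that $c_1$ does not reach $t_1$. Then $v$ separates both sources from $t_1$, and $u$ separates $s_2$ from $v$. Also, $s_1$ does not reach $u$. By (F2),

$$H(\bar X_u)=H(\bar X_u|W_1)\le H(Y_v|W_1)\le1-r_1.$$

The set $\{u,c_1\}$ separates both sources from $t_2$. Hence $r_2\le I(\bar X_{c_1};W_2)+H(\bar X_u)\le2(1-r_1)$, which is the second line of (2).

Suppose now that $c_1$ reaches $t_1$. Choose a bypass $Q$, of type I if possible. By Lemma 4, $c_d$ also reaches $t_1$.

If $(c_d,y)$ is not an edge, then it is not open, so $y$ is a relay that separates $c_d$ from both destinations. Thus $Q$ visits $y$ after $c_d$. In this situation $Q$ cannot have type I, since $P_2$ up to $y$ followed by $Q$ would be a bypass without $c_d$. We then redefine $b_\ell=y$. Whether or not $(c_d,y)$ is an edge, (7) and (8) give

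$$H(\bar X_{b_\ell}|W_2)\le1-r_2. \qquad (10)$$

We claim that each run, with $a=a_\nu$ and $b=b_\nu$, satisfies

$$\rho\le I(\bar X_a;W_2)+H(\bar X_b|W_2). \qquad (11)$$

The set $\{v,b\}$ separates both sources from $t_1$. The set $\{u,b\}$ separates $s_2$ from both destinations, and hence from $v$. So $(Y_v,\bar X_b)$ determines $W_1$, then $\bar X_u$ by (F2), and then $W_2$ by (F1). It follows that $\rho\le H(\bar X_b|Y_v)$.

If $Q$ has type I, then $\bar X_a$ determines $\bar X_b$ by Lemma 4. Writing $H(\bar X_b)=I(\bar X_b;W_2)+H(\bar X_b|W_2)$ proves (11).

If there is no type I bypass, then $Y_v$ alone determines $W_1$. The set $\{a,u\}$ separates both sources from $b$, since otherwise the rest of $Q$ would complete a bypass without $a$. Moreover, $b$ separates $s_1$ from $u$. For $b\neq y$, this holds because $u\in P_2$. For $b=y$, it holds because $u$ reaches $t_1$ avoiding $y$, while $c_d$ does not.

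Let $\Pi_t$ denote $(\bar X_b,\bar X_u)$ up to time $t$. By (F1), $\bar X_b(t)$ is a function of $(\bar X_a,\Pi_{t-1})$, and $\bar X_u(t)$ is a function of $(W_2,\Pi_{t-1})$. Thus $\Pi_t$ is the transcript of a conversation between a party that holds $\bar X_a$ and a party that holds $W_2$. As in secret-key agreement [16], the chain rule gives

$$I(\bar X_a;W_2|\Pi_{t-1})\ge I(\bar X_b(t);W_2|\Pi_{t-1})+I(\bar X_a;W_2|\Pi_t). \qquad (12)$$

Therefore

$$\begin{aligned}\rho&\le H(\bar X_b|Y_v,W_1)\stackrel{(a)}{\le}\sum_tH(\bar X_b(t)|\Pi_{t-1})\\ &=\sum_t I(\bar X_b(t);W_2|\Pi_{t-1})+\sum_tH(\bar X_b(t)|\Pi_{t-1},W_2)\stackrel{(b)}{\le}I(\bar X_a;W_2)+H(\bar X_b|W_2).\end{aligned}$$

Here, $(a)$ holds because $Y_v$, $W_1$ and the past of $\bar X_b$ determine the past of $\bar X_u$, by (F2). Step $(b)$ follows by summing (12). This proves (11).

If $s_2$ does not reach $c_d$, then $\ell=1$ and $I(\bar X_{c_1};W_2)=0$. Then (10) and (11) give $r_1+2r_2\le2$, the first line of (2).

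In general, put $\eta_0=r_1$ and $\eta_\nu=H(\bar X_{b_\nu}|W_2)$. By (8), (9) and (11), we have $\rho\le1-\eta_{\nu-1}+\eta_\nu$ for $1\le\nu\le\ell$. Summing and using (10),

$$\ell\rho\le\ell-r_1+(1-r_2)=\ell-\rho. \qquad (13)$$

Hence $r_1+r_2\le2-\frac1{\ell+1}$, which completes the proof of Theorem 1. ∎

## IV. CONCLUSION

The multiplexing gain region has been determined for two single-antenna pairs that communicate through an arbitrary directed network of multi-antenna relays. It is governed by the nodes that separate each source from the unintended destination, and it is computable in polynomial time. Acyclic networks have the same five regions as layered ones. With cycles, the signal needed to repair one flow may have to travel backwards through the relays that carry interference to the other. This gives the sum multiplexing gains $2-1/k$ for all $k\ge3$. The same regions hold for almost all constant real gains.
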